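# An Oleinik theorem for jump processes, and the sharp smoothness at which a symbol determines a Lévy-type process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion with Lipschitz drift and $C^{1,1}$ covariance is determined by its coefficients, however degenerate they are. We prove the same for Lévy-type processes with symmetric jumps. It follows that a real symbol with $\|q(\cdot,\xi)\|_{C^s}\le C(1+|\xi|)^m$, $m\le 2$, has a well-posed martingale problem whenever $s>m+d/2$, and that the test functions form a core. No ellipticity is assumed. Counterexamples show that the threshold $m+d/2$ is sharp in every dimension. For complex symbols in dimension $d\ge2$, the theorem holds if and only if $m\le1$.

## 1. Introduction

### 1.1 The problem

Write $\langle y\rangle=1+|y|$, $\tau_zf=f(\cdot+z)$ and $e_\xi(z)=e^{\mathrm i\xi\cdot z}$. The Hölder spaces $C_b^s$ have their classical meaning for integer $s$. A *Lévy functional* is a map on $C_b^2(\mathbb R^d)$ of the form
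$$\ell f=b\cdot\nabla f(0)+\tfrac12\,c:\nabla^2f(0)+\int\big(f(z)-f(0)-1_{|z|\le1}\,z\cdot\nabla f(0)\big)\nu(dz),$$
where $(b,c,\nu)$ is a Lévy triplet. It is *symmetric* if it vanishes on odd functions. We shall constantly use that $\ell F\ge0$ whenever $F\ge0$ and $F(0)=0$.

A *Lévy-type operator* is given by $Lf(x)=\ell_x(\tau_xf)$, where $(\ell_x)_{x\in\mathbb R^d}$ are Lévy functionals whose *symbol* $q(x,\xi)=-\ell_xe_\xi$ is continuous. Its triplet is then measurable and locally bounded. The symbol is real exactly when every $\ell_x$ is symmetric.

Gradinaru and Haugomat [GH] ask when convergence of symbols implies convergence of processes. They reduce this to well-posedness of the *martingale local problem*, in which the martingales are stopped on leaving bounded open sets and explosion is allowed. What remains is the basic question of the theory [Ja, Ho, BSW]: which symbols determine a process? We consider two conclusions.

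* **(W)** The martingale local problem for $(L,C_c^\infty)$ is well posed. Its solutions form a locally Feller family in the sense of [GH], whose generator is the closure of $(L,C_c^\infty)$ in $C_0\times C$.
* **(F)** The closure of $(L,C_c^\infty)$ in $C_0$ generates a Feller semigroup.

### 1.2 Previous results

Without jumps, $b\in C^{0,1}$ and $c\in C^{1,1}$ suffice for well-posedness. This is the classical theorem of Oleinik, Freidlin and Phillips–Sarason; see [SV, §§3.2, 5.2]. For jumps of infinite variation, the general criteria I know of need additional structure.

* **Ellipticity.** This is the approach of Stroock [St], Bass [Ba], Jacob [Ja] and Hoh [Ho]. The closest result is due to Kallsen and Krühner [KK]. They prove uniqueness when $|\partial_x^\alpha q|\le C|\phi(\xi)|$ for $|\alpha|\le\lfloor d/2\rfloor+3$ and $\operatorname{Re}q\ge g(x)|\phi(\xi)|$, with $g>0$ and $\phi$ a fixed Lévy exponent.
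* **Lipschitz couplings.** Itô's method has been extended to Lévy measures that are Lipschitz in a transport metric [K2, GMS]. This condition can fail when only the jump intensity varies, even smoothly. As [GMS] note, little is known for kernels that are neither of finite variation nor of Lévy–Itô form.
* **Special degenerate forms.** These include sums $\sum\kappa_i(x)\psi_i(\xi)$ under conditions on the $\psi_i$ [K1], monotone kernels on the line [K3], and a Fourier criterion in [KK] that covers $(1-\cos x)\psi(\xi)$.

In the other direction, [KK] show that uniqueness fails for the analytic symbol $(1-\cos x\xi)/x^2$. Its $x$-derivatives grow faster than $|\xi|^2$, so it does not decide whether ellipticity is needed in their theorem.

### 1.3 New results

**Theorem A (Oleinik's theorem with jumps).** *Let $\ell_xf=b(x)\cdot\nabla f(0)+\ell'_xf$, with $b$ locally Lipschitz and $\ell'_x$ symmetric. Suppose that $x\mapsto\ell'_xf$ is locally $C^{1,1}$ for every $f\in C_b^2$. Then (W) holds.*

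*If these functions are in $C_b^{1,1}$, $b$ is bounded and Lipschitz, and $LC_c^\infty\subset C_0$, then (F) holds.*

For example, one may take $\nu_x(dz)=\kappa(x,z)\pi(dz)$. Here $\pi$ is any symmetric Lévy measure, and $\kappa\ge0$ is even in $z$ and bounded in $C^{1,1}$ as a function of $x$. The measure $\pi$ may be singular and $\kappa$ may vanish.

**Theorem B (symbols).** *Let $q$ be a finite sum of symbols $q_i$. Suppose that for each $i$ there are $m\in(0,2]$ and $s>m+d/2$ such that*
$$\|\chi\,q_i(\cdot,\xi)\|_{C^s}\le C_\chi\langle\xi\rangle^m\qquad(\xi\in\mathbb R^d,\ \chi\in C_c^\infty),\tag{1}$$
*and that either $q_i$ is real or $m\le1$. Then (W) holds. If (1) holds with $\chi=1$ and $LC_c^\infty\subset C_0$, then (F) holds.*

For real symbols, this removes the ellipticity assumption from the theorem of [KK] and needs no more derivatives.

**Theorem C (sharpness).** *In each of the following cases there is a Lévy-type operator, with bounded triplet and bounded jumps, whose martingale problem has several solutions starting from $0$, and which no Feller generator extends.*

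*(a) Any $d\ge1$. The symbol is real, and $\|q(\cdot,\xi)\|_{C^s}\le C_{s,m}\langle\xi\rangle^m$ whenever $m>0$ and $s<m+d/2$. Moreover, $x\mapsto\ell_xf$ is in $C_b^s$ whenever $f\in C_b^\sigma$ with $\sigma>s$.*

*(b) Any $d\ge2$. The symbol is complex, and $\|q(\cdot,\xi)\|_{C^s}\le C_{s,m}\langle\xi\rangle^m$ for all $s$ and all $m>1$. Moreover, $x\mapsto\ell_xf$ is in $C_b^\infty$ for every $f\in C_b^2$.*

So in Theorem A one cannot replace $C^{1,1}$ by $C^{2-\varepsilon}$, replace $C_b^2$ by $C_b^{2+\varepsilon}$, or drop symmetry. Both thresholds in Theorem B are sharp. We do not settle the endpoint $s=m+d/2$, or complex symbols of order $m>1$ on the line.

We also obtain an answer to the opening question of [GH].

**Corollary.** *Let $q$ be as in Theorem A or B. Let $q_n$ be arbitrary continuous symbols with $q_n\to q$ locally uniformly, and let $x_n\to x$. Then any solutions for $q_n$ started at $x_n$ converge, in the local Skorokhod topology, to the solution for $q$ started at $x$.*

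The main new tool is Lemma 1. It bounds the variation in $x$ of a symmetric generator by the square root of its own carré du champ, up to a logarithm. It starts from Glaeser's inequality [Gl] and plays the role of Oleinik's lemma in her Bernstein-type argument. The logarithm is absorbed by letting regularity decay in time, an idea of Bahouri and Chemin [BC]. The counterexamples use interlaced, almost invariant sets, developing the idea of the example in [KK].

## 2. A general criterion

Fix $K\ge1$, an integer $k\ge3$ and $\mu\in(0,1]$. Put
$$\omega(t)=t^\mu+t^2,\qquad\|f\|_r=\max_{|\alpha|\le k}r^{|\alpha|}\|\partial^\alpha f\|_\infty .$$

Call a Lévy-type operator *regular* if $\ell_x=0$ outside a compact set and $\ell=\ell'+\ell''$ is a sum of two Lévy-type operators with the following properties, for all $x,y\in\mathbb R^d$, $r\in(0,1]$ and real $f\in C_b^k$.

* Both $\ell^\bullet=\ell'$ and $\ell^\bullet=\ell''$ satisfy
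$$|\ell^\bullet_xf|\le K\|f\|_{C^2},\qquad|\ell^\bullet_{x+y}f+\ell^\bullet_{x-y}f-2\ell^\bullet_xf|\le K\,\omega(|y|/r)\,\|f\|_r.\tag{2}$$
* The part $\ell'$ is symmetric.
* The part $\ell''$ satisfies
$$|\ell''_{x+y}f-\ell''_xf|\le K\langle y/r\rangle^2\Big(\|f\|_r+r\,\ell''_x\big(|\nabla f-\nabla f(0)|^2\big)^{1/2}\Big).\tag{3}$$

**Theorem D.** *Let $L=L_0+J$ be a sum of Lévy-type operators. Suppose that $Jf(x)=\int(f(x+z)-f(x))\nu^J_x(dz)$ has locally bounded total rate, and that for each $n\ge1$ the operator $L_0$ agrees on $\{|x|\le n\}$ with a regular operator $L_n$. Then (W) holds.*

*If, in addition, $K,k,\mu$ do not depend on $n$, the rate of $J$ is bounded, and $LC_c^\infty\subset C_0$, then (F) holds.*

Condition (3) also admits non-symmetric jumps of infinite variation. Put $\tilde f(z)=f(z)-f(0)-z\cdot\nabla f(0)$.

* Let $\ell''_xf=\int\tilde f(\gamma(x,e))\,\pi(de)$, where $x\mapsto\gamma(x,\cdot)\in L^2(\pi)$ is $C^{1,1}$ with compact support. Then (2) and (3) follow from Taylor's formula and Cauchy–Schwarz.
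* Let $\ell''_xf=\kappa(x)\int_0^1\tilde f(z)z^{-1-\alpha}dz$ on the line, with $0<\alpha<2$ and $0\le\kappa\in C_c^{1,1}$. Then (2) is clear. For (3), use Cauchy–Schwarz with the bounds $|\kappa'|\le C\sqrt\kappa$ and $|\tilde f(z)|\le|z|\int_0^1|f'(tz)-f'(0)|dt$.

In Sections 3 and 4, constants $C$ depend only on $d,K,k,\mu$. In particular, they do not depend on the support of the operator.

## 3. The key inequality

Let $w(y)=\langle y\rangle^{-d-5}$, $w_n(y)=2^{nd}w(2^ny)$ and $|h|_w=\|h\|_{L^2(w\,dy)}$. Then $w*w\le Cw$ and $\int w\langle y\rangle^4dy<\infty$.

The *spectrum* of a function is the support of its Fourier transform. If $h$ is bounded with spectrum in $\{|\xi|\le2\}$, then
$$|\partial^\alpha h(z)|+|\tau_z\partial^\alpha h|_w\le C_\alpha|h|_w\qquad(|z|\le1).\tag{4}$$
Indeed, $h=\Phi*h$ for a fixed Schwartz function $\Phi$, and $|\tau_yh|_w^2\le\langle y\rangle^{d+5}|h|_w^2$. So (4) follows from the Cauchy–Schwarz and Minkowski inequalities.

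Define the carré du champ with coefficients frozen at $x$ by
$$\Gamma_xu(v)=\ell_x\big((\tau_vu-u(v))^2\big)\ge0 .$$

**Lemma 1.** *Let $\ell$ be regular and $n\ge0$. Let $u$ be a bounded real function with spectrum in $\{|\xi|\le2^{n+1}\}$. Then for all $x,x',v$,*
$$|(\ell_{x'}-\ell_x)(\tau_vu)|\le C\langle2^n(x'-x)\rangle^2\Big(\sqrt{(n+1)\,(w_n*\Gamma_xu)(v)}+\|u\|_\infty\Big).\tag{5}$$

*Proof.* Assume $\|u\|_\infty=1$. Put
$$r=2^{-n},\qquad y=(x'-x)/r,\qquad f(z)=u(v+rz),\qquad D(z)=|\tau_zf-f|_w .$$
Then $D^2\in C_b^\infty$, and
$$\mathcal G:=(w_n*\Gamma_xu)(v)=\ell'_x\big(D^2(\cdot/r)\big)+\ell''_x\big(D^2(\cdot/r)\big),$$
with both terms nonnegative. By (4), $|\nabla f(z)-\nabla f(0)|\le CD(z)$ for all $z$. Hence (3) gives the required bound for $\ell''$.

For the symmetric part, define $\lambda_tF=\ell'_{x+rt}(F(\cdot/r))$ for $t\in\mathbb R^d$, and
$$g(z)=f(z)+f(-z)-2f(0),\qquad G(z)=D(z)^2+D(-z)^2 .$$
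By symmetry, $\lambda_tg=2\lambda_tf$ and $\lambda_0G\le2\mathcal G$. It remains to prove
$$|(\lambda_y-\lambda_0)g|\le C\langle y\rangle^2\big(\sqrt{(n+1)\lambda_0G}+1\big).\tag{6}$$

**Step 1: a consequence of positivity.** Suppose $|h|\le F$, $F(0)=0$, and $\|h\|_{C^k},\|F\|_{C^k}\le B$. We claim that
$$|(\lambda_y-\lambda_0)h|\le C\langle y\rangle^2\big(\sqrt{\lambda_0(BF)}+B\big).\tag{7}$$
The sequences $\psi(p)=\lambda_{py}(F\pm h)$, $p\in\mathbb Z$, are nonnegative, and $\psi(0)\le2\lambda_0F$. By (2), their second differences are bounded by $E=CB\langle y\rangle^2$. Therefore
$$0\le\psi(p)\le\psi(0)+p(\psi(1)-\psi(0))+\tfrac12Ep(p-1)\qquad(p\in\mathbb Z).$$
It follows that $|\psi(1)-\psi(0)|\le\psi(0)/p+Ep$ for all integers $p\ge1$. Optimising gives $|\psi(1)-\psi(0)|\le2\sqrt{E\psi(0)}+E$. Subtracting the two sequences proves (7).

We now split $g$ into pieces for which $BF\le CG$.

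**Step 2: structure near the origin.** Choose orthonormal coordinates that diagonalise the quadratic form $z\mapsto|z\cdot\nabla f|_w^2$. It then equals $\sum_i\sigma_i^2z_i^2$, where $\sigma_i=|\partial_if|_w\le C$. Taylor's formula and (4), applied to $z\cdot\nabla f$, give
$$|\tau_zf-f-z\cdot\nabla f|_w\le C|z|\,|z\cdot\nabla f|_w\qquad(|z|\le1).$$
So there is $\delta\in(0,1]$, depending only on $d$, such that
$$\sum_i\sigma_i^2z_i^2\le4D(z)^2\qquad(|z|\le\delta).\tag{8}$$
Also,
$$g(z)=\sum_{i,j}z_iz_jh_{ij}(z),\qquad h_{ij}(z)=\int_{-1}^1(1-|t|)\,\partial_i\partial_jf(tz)\,dt .$$
Apply (4) to $\partial_if$ and to $\partial_jf$. This shows that the $C^k$ norm of $h_{ij}$ on the unit ball is at most $C\sigma_{ij}$, where $\sigma_{ij}=\min(\sigma_i,\sigma_j)$.

**Step 3: structure elsewhere.** Take a smooth nonnegative partition of unity $(\beta_Q)$ made of lattice translates of one function, with $\beta_Q$ supported in a closed ball $Q$ of diameter $\delta$. Let $z_Q$ minimise $G$ on $Q$, choosing $z_Q=0$ if $0\in Q$. Put $\varepsilon_Q=G(z_Q)^{1/2}$. These numbers are bounded by a constant $C_0$.

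For $z\in Q$, write $\zeta=z-z_Q$. Then
$$g(z)=g(\zeta)+E_Q(z),\qquad E_Q(z)=(\tau_{z_Q}f-f)(\zeta)+(\tau_{-z_Q}f-f)(-\zeta).$$
By (4), $\|E_Q\|_{C^k(Q)}\le C\varepsilon_Q$. Moreover,
$$\tau_\zeta f-f=(\tau_zf-f)-\tau_\zeta(\tau_{z_Q}f-f),$$
so $D(\zeta)\le D(z)+CD(z_Q)\le CG(z)^{1/2}$. Together with (8), this gives
$$\varepsilon_Q^2+\sum_i\sigma_i^2\zeta_i^2\le CG(z)\qquad(z\in Q).\tag{9}$$

**Step 4: summation.** For $p\ge0$, let $\mathcal Q_p$ be the set of balls with $2^{-p-1}<\varepsilon_Q/C_0\le2^{-p}$. Define
$$g_{ij}=\sum_Q\beta_Q\,\zeta_i\zeta_jh_{ij}(\zeta),\qquad F_{ij}=C\sigma_{ij}\sum_Q\beta_Q\,(\zeta_i^2+\zeta_j^2),$$
$$g_p=\sum_{Q\in\mathcal Q_p}\beta_QE_Q,\qquad F_p=C2^{-p}\sum_{Q\in\mathcal Q_p}\beta_Q .$$
Then $g=\sum_{i,j}g_{ij}+\sum_pg_p$ in $C_b^k$, and $|g_{ij}|\le F_{ij}$, $|g_p|\le F_p$. All the majorants vanish at $0$, by the choice of $z_Q$ for balls containing $0$.

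Apply (7) to $g_{ij}$ with $B=C\sigma_{ij}$. By (9), $\sigma_{ij}F_{ij}\le CG$. So these terms satisfy (6), even without the factor $n+1$.

Next apply (7) to $g_p$ with $B=C2^{-p}$, and put $t_p=\lambda_0(2^{-p}F_p)$. By (9), $\sum_pt_p\le C\lambda_0G$. By the first bound in (2), $t_p\le C4^{n-p}$. Hence
$$\sum_p\sqrt{t_p}\le\Big((n+1)\sum_{p\le n}t_p\Big)^{1/2}+C\sum_{p>n}2^{n-p}\le C\sqrt{(n+1)\lambda_0G}+C.$$
This proves (6). ∎

## 4. Approximate solutions of the backward equation

Let $C_0^2$ be the closure of $C_c^\infty$ in $C_b^2$.

**Proposition 2.** *There is $T=T(d,K,k,\mu)>0$ with the following property. For every regular $L$, real $f\in C_c^\infty$ and integer $N\ge1$, there is $u\in C^1([0,T];C_0^2)$ with $u(0)=f$ and*
$$\|u(t)\|_\infty\le\|f\|_\infty,\qquad\|u(t)\|_{C^2}\le C4^N\|f\|_{C^3},\qquad\|\partial_tu-Lu\|_\infty\le C2^{-\mu N/4}\|f\|_{C^3}.$$

*Proof.* We use a real, even Littlewood–Paley decomposition $u=\sum_{j\ge0}u_j$, with $u_j=P_ju=\phi_j*u$. The spectrum of $\phi_0$ lies in $\{|\xi|\le2\}$. For $j\ge1$, that of $\phi_j$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Write $a_j=\|u_j\|_\infty$.

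**Step 1: mollified coefficients.** Fix an even Schwartz probability density $\rho$ with spectrum in the unit ball, and let $\rho_n=2^{nd}\rho(2^n\cdot)$. Let $L^n$ be the operator given by $\ell^n_x=\int\rho_n(y)\ell_{x-y}\,dy$. Then
$$\|(L-L^n)u_i\|_\infty\le C\omega(2^{i-n})a_i,\qquad\operatorname{spec}(L^nu_i)\subset\operatorname{spec}(u_i)+\{|\xi|\le2^n\}.\tag{10}$$
For the first assertion, write $\ell^n_x-\ell_x$ as an average of second differences. Then use (2) with $r=2^{-i}$ and Bernstein's inequality. For the second, note that
$$L^nu_i(x)=\int\rho_n(x-x')\,\ell_{x'}(\tau_xu_i)\,dx',$$
and that $x\mapsto\ell_{x'}(\tau_xu_i)$ has spectrum within that of $u_i$. Both arguments use only (2).

Set $\tilde L=L^N+4^{-N}\Delta$, with functionals $\tilde\ell_x$. The operator $\tilde L$ satisfies (2), with a constant independent of $N$. It also satisfies (5), with $\Gamma$ now formed from $\tilde\ell$. Indeed, (5) is preserved under averaging by Jensen's inequality, and adding $4^{-N}\Delta$ leaves its left side unchanged and increases $\Gamma$.

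**Step 2: a smooth solution.** The differential part of $\tilde L$ is uniformly elliptic with $C_b^\infty$ coefficients. It generates an analytic semigroup on each Sobolev space $H^p$, $p\in\mathbb N$, with domain $H^{p+2}$.

Since $\ell$ has compact support, $\bar\nu=\int\nu_x\,dx$ is a Lévy measure. Disintegrate $dx'\,\nu_{x'}(dz)=\bar\nu(dz)\,\Pi_z(dx')$. The jump measure of $\tilde L$ has density $(\rho_N*\Pi_z)(x)$ with respect to $\bar\nu$, and all $x$-derivatives of this density are bounded. So the $H^p$ norm of the jump part of $\tilde Lh$ is at most a constant times
$$\int\big\|\tau_zh-h-1_{|z|\le1}\,z\cdot\nabla h\big\|_{H^p}\,\bar\nu(dz).$$
For every $\varepsilon>0$, this is at most $\varepsilon\|h\|_{H^{p+2}}$ plus a multiple of $\|h\|_{H^p}$. A perturbation of relative bound zero preserves generation of an analytic semigroup [EN, Theorem III.2.10].

Thus $\partial_tu=\tilde Lu$, $u(0)=f$, has a solution that is $C^1$ in time with values in every $H^p$. We use this fact only qualitatively. The maximum principle gives $\|u(t)\|_\infty\le\|f\|_\infty$.

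**Step 3: local energies.** Let $A_xh(v)=\tilde\ell_x(\tau_vh)$ be the operator frozen at $x$. Define
$$S_j=w_j*u_j^2,\qquad\mathcal G_j(x)=(w_j*\Gamma_xu_j)(x).$$
By (4), $C^{-1}a_j^2\le\sup S_j\le Ca_j^2$. The operator $A_x$ commutes with convolutions, and $A_x(h^2)=2hA_xh+\Gamma_xh$. Therefore
$$(\partial_t-\tilde L)S_j(x)=-\mathcal G_j(x)+2\sum_{i\ge0}E_{ji}(x),\qquad E_{ji}(x)=\Big[w_j*\big(u_j\,P_j(\tilde L-A_x)u_i\big)\Big](x).\tag{11}$$

Suppose $|i-j|\le2$. Then $w_j*|\phi_j|\le Cw_i$. Using (5), Cauchy–Schwarz and $w*w\le Cw$, we obtain
$$|E_{ji}(x)|\le Ca_j\int w_i(x-v)\,|(\tilde\ell_v-\tilde\ell_x)(\tau_vu_i)|\,dv\le Ca_j\big(\sqrt{(i+1)\mathcal G_i(x)}+a_i\big).\tag{12}$$

Suppose $|i-j|\ge3$. Then $P_jA_xu_i=0$. Apply (10) to $\tilde L$ with $n=\max(i,j)-3$. The spectral inclusion gives $P_j\tilde L^nu_i=0$, and hence
$$|E_{ji}|\le C\,2^{-\mu(j-i)^+}a_ja_i.\tag{13}$$
The spectral inclusion for $L^N$ also shows that $E_{ji}=0$ when $j\ge\max(i,N)+3$.

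**Step 4: weights that decay in time.** Let $\Lambda\ge1$, to be chosen below, and let $T=\mu/(4\Lambda)$. For $0\le t\le T$, put
$$p_j(t)=2^{\frac\mu2\min(j,N)+3(j-N)^+-\Lambda(j+1)t},\qquad M=\sup_{t\le T,\ j\ge0}p_j(t)a_j(t).$$
We have $\frac12\le p_j\le8^j$, so $M<\infty$. Moreover,
$$2^{\mu/4}\le\frac{p_{j+1}}{p_j}\le2^{\mu/2}\quad(j<N),\qquad2^{11/4}\le\frac{p_{j+1}}{p_j}\le8\quad(j\ge N).\tag{14}$$
By (13), (14) and the vanishing just noted, $\sum_{|i-j|\ge3}|E_{ji}|\le CM^2p_j^{-2}$. Here and below, $C$ is independent of $N$ and $\Lambda$.

Let $Z_n=\sum_j2^{-7|j-n|}S_j$, and sum (11) with these weights. By Young's inequality, the terms $-\mathcal G_j$ absorb the square roots in (12). This gives
$$(\partial_t-\tilde L)Z_n\le CM^2\sum_j2^{-7|j-n|}(j+1)p_j^{-2}\le CM^2(n+1)\,p_n(t)^{-2}.$$
Since $a_j(0)\le C8^{-j}\|f\|_{C^3}$, we have $Z_n(0,\cdot)\le C8^{-2n}\|f\|_{C^3}^2$. The function $Z_n$ belongs to $C^1([0,T];C_0^2)$, so the maximum principle yields
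$$a_n(t)^2\le C\sup_xZ_n(t,x)\le C8^{-2n}\|f\|_{C^3}^2+CM^2\int_0^t(n+1)\,p_n(t')^{-2}dt'.$$
The integral is at most $p_n(t)^{-2}/(2\Lambda\log2)$. Multiplying by $p_n(t)^2$ and taking suprema gives
$$M^2\le C\|f\|_{C^3}^2+CM^2/\Lambda .$$
Fix $\Lambda\ge2C$. Then $M\le C\|f\|_{C^3}$.

**Step 5: conclusion.** We have $\partial_tu-Lu=(L^N-L)u+4^{-N}\Delta u$. By (10) and (14),
$$\|\partial_tu-Lu\|_\infty+4^{-N}\|u\|_{C^2}\le C\sum_j\omega(2^{j-N})\frac M{p_j}\le\frac{CM}{p_N}\le C2^{-\mu N/4}\|f\|_{C^3}.\qquad∎$$

## 5. Proofs of the positive results

**Proof of Theorem D.** We first prove (F). Given $f\in C_c^\infty$, choose $F\in C_c^\infty$ with $F\ge|f|$. Outside the support of $F$ we have $|L_0f|+|Jf|\le LF$. Hence $L_0:C_0^2\to C_0$ and $J:C_0\to C_0$ are bounded. By bounded perturbation, it suffices to treat $L_0$.

By the Hille–Yosida–Ray theorem [EK, Theorem 4.2.2], a densely defined operator on $C_0$ that satisfies the positive maximum principle has property (F) if $1-L_0$ has dense range. Let $\eta$ be a finite signed measure annihilating $(1-L_0)C_c^\infty$. It then annihilates $(1-L_0)C_0^2$.

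For $f\in C_c^\infty$, let $u$ be given by Proposition 2 for $L_n$ and $N$. Differentiating $e^{-t}\int u(t)\,d\eta$ gives
$$\Big|\int f\,d\eta-e^{-T}\!\int u(T)\,d\eta\Big|\le\int_0^T\!\!\int|\partial_tu-L_0u|\,d|\eta|\,dt\le C\|f\|_{C^3}\Big(2^{-\mu N/4}\|\eta\|+4^N|\eta|(\{|x|>n\})\Big).$$
Let $n\to\infty$, and then $N\to\infty$. We get $|\int f\,d\eta|\le e^{-T}\|f\|_\infty\|\eta\|$ for every $f\in C_c^\infty$. So $\eta=0$, and (F) holds.

In the general case, let $\chi$ be a smooth cutoff equal to $1$ on $\{|x|\le n\}$. What we have proved applies to $L_n+\chi J$. Its closure in $C_0\times C$ is therefore the generator of a locally Feller family [GH, Proposition 4.12]. Thus on every ball, $L$ agrees with an operator that has the same domain and this property. By the localisation theorem [GH, Theorem 4.18], the closure of $L$ is the generator of a locally Feller family. By [GH, Theorem 4.10 and Proposition 3.4], that family is the unique solution of the martingale local problem. ∎

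From now on, let $\theta$ be a smooth, radial, nonincreasing function with $\theta=1$ on $\{|z|\le\frac12\}$ and $\theta=0$ on $\{|z|\ge1\}$.

**Proof of Theorem A.** Take $L_n=\chi L$ with $\chi=\theta(\cdot/2n)$. The bounded functionals
$$|y|^{-2}\big((\chi\ell')_{x+y}+(\chi\ell')_{x-y}-2(\chi\ell')_x\big),\qquad x\in\mathbb R^d,\ y\ne0,$$
are pointwise bounded on the Banach space $C_b^2$. By the Banach–Steinhaus theorem they are uniformly bounded. The same holds for the functionals $(\chi\ell')_x$. Since $\|f\|_{C^2}\le Cr^{-2}\|f\|_r$, this gives (2) for $\chi\ell'$.

The drift part has first differences bounded by $C(|y|/r)\|f\|_r$, which gives (2) and (3). Under the global hypotheses, the same argument is uniform in $n$. Now apply Theorem D. ∎

**Proof of Theorem B.** We treat each summand separately. Split its functionals as
$$\ell_xf=\ell^0_xf+\int(1-\theta)(f-f(0))\,d\nu_x,\qquad\ell^0_xf=\ell_x\big(\theta\,(f-f(0))\big).$$
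The second part has locally bounded rate and goes into $J$. The first is a Lévy-type operator, and it is symmetric if the summand is real. Multiply it by the cutoff $\theta(x/2n)$, so that we may assume (1) with $\chi=1$. Under the global hypothesis, all constants below are independent of $n$.

Fix an integer $k>2+d/2$. We claim that
$$\|x\mapsto\ell^0_xf\|_{C^m}\le Cr^{-m}\|f\|_r.\tag{15}$$
This bounds second differences by $C(|y|/r)^m\|f\|_r$. When $m\le1$, it bounds first differences in the same way. So (15) gives (2) for any $\mu\le\min(m,1)$, and gives (3) when $m\le1$. Theorem D then completes the proof.

To prove (15), we may assume that $r$ is a power of $2$ and $\|f\|_r\le1$. Write $\theta=\sum_h\theta_h$ over dyadic $h\in[r,1]$, with
$$\theta_r=\theta(\cdot/r),\qquad\theta_h=\theta(\cdot/h)-\theta(2\,\cdot/h)\quad(h>r).$$
Put $g_h=\theta_h(f-f(0))$ and
$$\varphi_h(x)=\ell_xg_h=-\int q(x,\xi)\,\hat g_h(\xi)\,d\xi .$$
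We have $\|g_h\|_r\le C$, and $g_h$ is supported in $\{|z|\le h\}$. By (1), Cauchy–Schwarz and Plancherel,
$$\|\varphi_h\|_{C^s}\le Cr^{-m}\,\|\langle r\xi\rangle^{m-k}\|_{L^2}\,\|\langle r\xi\rangle^k\hat g_h\|_{L^2}\le Ch^{-m}(h/r)^{m+d/2}.$$

We also have $\|\varphi_h\|_\infty\le Ch^{-m}$. For $h=r$, this is contained in the last estimate. For $h>r$, it follows from the standard truncation inequality
$$\nu_x(\{|z|\ge h/4\})\le C\sup_{|\xi|\le1/h}\operatorname{Re}q(x,\xi).$$
Interpolating between the two bounds gives
$$\|\varphi_h\|_{C^m}\le C\|\varphi_h\|_\infty^{1-m/s}\|\varphi_h\|_{C^s}^{m/s}\le Cr^{-m}(r/h)^\varepsilon,\qquad\varepsilon=m\Big(1-\frac{m+d/2}{s}\Big)>0 .$$
Summing over $h$ proves (15). ∎

**Proof of the Corollary.** Every symbol satisfies $|q_n(x,\xi)|\le2(1+|\xi|^2)\sup_{|\xi'|\le1}|q_n(x,\xi')|$. By dominated convergence, the operators with symbols $q_n$, applied to any $f\in C_c^\infty$, converge to $Lf$ locally uniformly. By [GH, Proposition 3.5], the solutions are tight and every limit point solves the problem for $L$. Uniqueness identifies the limit. ∎

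## 6. Proof of Theorem C

When the triplet is bounded, every solution is a non-exploding semimartingale whose characteristics are given by the triplet [JS, Theorem II.2.42]. In both examples we establish the following property.

$(\ast)$ There are $T>0$, disjoint compact sets $F^\pm$ and sequences $x_n^\pm\to0$ such that every solution started at $x_n^\pm$ satisfies $\mathbf P(X_T\in F^\pm)\ge2/3$.

This suffices. Solutions exist, form a compact set, and have no fixed times of discontinuity [GH, Theorem 3.9 and Proposition 3.4]. Limit points along the two sequences are therefore solutions $\mathbf P^\pm$ from $0$ with $\mathbf P^\pm(X_T\in F^\pm)\ge2/3$. They are distinct.

Next suppose that the generator of a Feller semigroup $(\mathcal T_t)$ extends $L$. Take $f\in C_c$ with $|f|\le1$ and $f=\pm1$ on $F^\pm$. Then $\pm\mathcal T_Tf(x_n^\pm)\ge1/3$, which contradicts continuity at $0$.

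### 6.1 The real example

We colour space with two colours on a very fine scale and make the jumps preserve colour. The stripes are curved, so they have small Fourier transforms and barely affect the symbol.

**Construction.** Indices $j,k$ range over the integers $\ge j_0$, where $j_0$ is large. Put
$$h_j=e^{-j^2},\qquad\lambda_j=(j!)^3,\qquad R_j=e^{j^5},\qquad\vartheta(x)=\sum_{i=1}^de^{x_i}.$$
We use the following ingredients.

* Let $\beta$ be a smooth probability density with compact support in $(1,2)$. Let $n_k$ be the even part of the density $\prod_ih_k^{-1}\beta(z_i/h_k)$. A jump in the support of $n_k$ is said to have *type $k$*.
* Let $U_j=\{e^{-j/2}\le|x|/h_j\le e^{j/2}\}$. Choose cutoffs $0\le\chi_j\le1$ with disjoint supports in the unit ball, such that $\chi_j=1$ on $U_j$ and $\|\chi_j\|_{C^s}\le C_sh_{j+1}^{-s}$.
* Let $\Psi^\pm\ge0$ be smooth and $2\pi$-periodic, with $\Psi^++\Psi^-=1$ and $\Psi^\pm=1$ on $\{\pm\cos\ge\frac12\}$.
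* Let $\Phi^\pm\ge0$ be $2\pi$-periodic Gevrey functions of mean one, supported in $\{\pm\cos\ge\frac12\}$, whose Fourier coefficients satisfy $|c_p^\pm|\le Ce^{-\sqrt{|p|}}$.

Set $m_{jk}=1$ for $k\le j-2$ and $m_{jk}=0$ for $k>j^2$. For $j-1\le k\le j^2$, put $R=R_{\min(j,k)}$ and
$$m_{jk}(x,z)=\sum_\pm\Psi^\pm\big(R_j\vartheta(x)\big)\,\Phi^\pm\big(R\vartheta(x+z)\big)\,\Phi^\pm\big(R\vartheta(x-z)\big).$$
Define $\ell_xf=\int(f(z)-f(0))\,\nu_x(dz)$, where
$$\nu_x(dz)=\sum_k\lambda_kn_k(z)\Big(1+\sum_j\chi_j(x)\big(m_{jk}(x,z)-1\big)\Big)dz .$$
This measure is nonnegative, even, and bounded by $C\sum_k\lambda_kn_k\,dz$.

**Regularity.** Let $f\in C_b^\sigma$ with $\sigma>0$, and put $g=f-f(0)$ and $\sigma'=\min(\sigma,1)$. Then $|\int gn_k|\le Ch_k^{\sigma'}\|f\|_{C^\sigma}$. For every $s$,
$$\sum_k\lambda_kh_k^{\sigma'}+\sum_jh_{j+1}^{-s}\sum_{k>j^2}\lambda_kh_k^{\sigma'}<\infty .$$
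So the $x$-independent term and the terms with $k>j^2$ contribute at most $C_{s,\sigma}\|f\|_{C^\sigma}$ to the $C^s$ norm of $x\mapsto\ell_xf$. For $f=e_\xi$ and $\sigma=m$, this is at most $C\langle\xi\rangle^m$.

The remaining terms are $\lambda_k\chi_jI_{jk}g$ with $j-1\le k\le j^2$, where
$$I_{jk}g(x)=\int g(z)\,n_k(z)\big(m_{jk}(x,z)-1\big)dz .$$
Write $R_j^{o(1)}$ for a quantity bounded by $C_\varepsilon R_j^\varepsilon$ for every $\varepsilon>0$, uniformly in $k$, $\xi$ and $j_0$. The numbers $j^2$, $\lambda_k$, $h_k^{-1}$, $R_j/R$ and $\|\chi_j\|_{C^s}$ are all $R_j^{o(1)}$. We claim that, on the unit ball,
$$\|I_{jk}g\|_{C^s}\le R_j^{s-\sigma+o(1)}\|g\|_{C^\sigma},\qquad\|I_{jk}e_\xi\|_{C^s}\le R_j^{s-d/2+o(1)}.\tag{16}$$

By interpolation, it suffices to treat integers $s,\sigma\ge0$. Expanding $\Phi^\pm$ in Fourier series gives
$$I_{jk}g(x)=\sum_\pm\Psi^\pm\big(R_j\vartheta(x)\big)\sum_{(p,p')\ne(0,0)}c_p^\pm c_{p'}^\pm\int g(z)\,n_k(z)\exp\Big(\mathrm iR\sum_ie^{x_i}\varphi(z_i)\Big)dz,$$
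where $\varphi(t)=pe^t+p'e^{-t}$. By the decay of the coefficients, the terms with $|p|+|p'|>1/(8h_k)$ contribute $O(R_j^{-A})\|g\|_\infty$ for every $A$.

For the other terms, $|\varphi'(t)|\ge h_k$ and $|\varphi''(t)|\ge h_k$ when $h_k\le|t|\le2h_k$. Indeed, both are at least $\big||p|e^t-|p'|e^{-t}\big|$. This is at least $2|t|$ if $|p|=|p'|$, and at least $\frac12$ otherwise. All derivatives of $\varphi$ are $O(h_k^{-1})$.

Applying $\partial_x^\alpha$ to the exponential multiplies it by $R^{|\alpha|}$ and by a product of functions of the single variables $z_i$. These functions and their derivatives are $R_j^{o(1)}$. Each derivative falling on $\Psi^\pm(R_j\vartheta)$ costs a factor $CR_j$.

Integrating by parts $\sigma$ times in $z_1$ now gives the first bound in (16). For $g=e_\xi$, the integral over each of the two cubes supporting $n_k$ is a product of $d$ one-dimensional integrals. Their phases have second derivative of modulus at least $Rh_k/e$, whatever $\xi$ is. Van der Corput's lemma gains a factor $R_j^{-1/2+o(1)}$ in each. This gives the second bound.

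The first bound in (16) is summable over $j$ and $k$ when $\sigma>s$. This proves the assertion about $\ell_xf$. For the symbol, take $g=e_\xi-1$ and $\sigma>m$. The geometric mean of the two bounds, with weights $m/\sigma$ and $1-m/\sigma$, is
$$R_j^{\,s-m-\frac d2(1-m/\sigma)+o(1)}\langle\xi\rangle^m .$$
If $s<m+d/2$, this is summable for large $\sigma$.

**Proof of $(\ast)$.** Define
$$S_j^\pm=\{\pm\cos(R_j\vartheta)\ge\tfrac12\},\qquad V_j=\{\tfrac12\le|x|/h_j\le3\sqrt d\},\qquad T_j=j/\lambda_{j-1}.$$
The sets $V_j\cap S_j^\pm$ are nonempty, since $R_jh_j$ is large.

In $U_j$, a solution is piecewise constant. Jumps of type $k$ have rate at most $C\lambda_k$ and intensity density at most $C\lambda_kh_k^{-d}$. If $j>j_0$, jumps of type $j-1$ have rate at least $\lambda_{j-1}/2$, by (16) with $\xi=0$. From $U_j\cap S_j^\pm$, jumps of type $\ge j$ land in $S_j^\pm$, and jumps of type $j-1$ land in $S_{j-1}^\pm$.

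Start in $V_j\cap S_j^\pm$. Let $\tau$ be the minimum of $T_j$, the exit time from $U_j$, and the time of the first jump of type $<j$. Consider the following events on $[0,\tau]$. The first four bounds follow from the compensation formula and Markov's inequality. The last follows from the lower bound on the rate.

| Event | Probability at most |
|---|---|
| A jump of type $\le j-2$ occurs | $C\lambda_{j-2}T_j\le Cj^{-2}$ |
| A jump of type $j$ lands within $2e^{-j/2}h_j$ of $0$ | $Cj^4e^{-j/2}$ |
| Jumps of type $j$ have total length $>\frac12e^{j/2}h_j$ | $Cj^4e^{-j/2}$ |
| Jumps of type $>j$ have total length $>e^{-j/2}h_j$ | $Cj^7e^{-3j/2}$ |
| $j>j_0$, $\tau=T_j$, and no jump of type $j-1$ occurs | $e^{-j/2}$ |

Outside these events, jumps of type $\ge j$ cannot take the process out of $U_j\cap S_j^\pm$. So the following holds with probability at least $1-Cj^{-2}$.

* If $j>j_0$, the process reaches $V_{j-1}\cap S_{j-1}^\pm$ within time $T_j$, by a jump of type $j-1$.
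* If $j=j_0$, it stays in $F^\pm:=U_{j_0}\cap S_{j_0}^\pm$ up to time $T_{j_0}$.

The conditional law of a solution after a stopping time is again a solution [GH, Proposition 3.11], so we can iterate. Also $\sum_{j>j_0}T_j\le T_{j_0}$. From any point of any $V_j\cap S_j^\pm$, we therefore get
$$\mathbf P(X_{T_{j_0}}\in F^\pm)\ge1-C\sum_{i\ge j_0}i^{-2}\ge\tfrac23$$
for large $j_0$. This proves (a). ∎

### 6.2 The complex example

It suffices to take $d=2$, since further coordinates can be kept constant. We construct a phase $\Theta$, oscillating infinitely fast near $0$, that is conserved modulo $1$.

**Construction.** Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. For $n\ge n_0$, with $n_0$ large, put
$$\varepsilon_n=10^{-n},\qquad R_n=2^{n^2},\qquad D_n=R_n-R_{n-1},\qquad\eta_{n,c}(t)=\eta(t/\varepsilon_n-c).$$
Define jumps and rates by
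$$z_n=\frac{(0,1)}{R_n},\qquad k_n(x)=D_n\big(\eta_{n,2}(x_1)-\eta_{n,4}(x_1)\big),$$
$$z'_n=\frac{(-1,1)}{R_{n-1}},\qquad k'_n(x)=D_n\,\eta_{n,4}(x_1)\big(1-\eta_{n,7}(x_1+x_2)\big).$$
The rates are nonnegative. With $\tilde f(z)=f(z)-f(0)-z\cdot\nabla f(0)$, let
$$\ell_xf=\partial_1f(0)+\sum_n\big(k_n(x)\tilde f(z_n)+k'_n(x)\tilde f(z'_n)\big).$$
For $1<m\le2$ we have $|\tilde f(z)|\le C|z|^m\|f\|_{C^m}$. Also $\sum_nR_n\varepsilon_n^{-s}R_{n-1}^{-m}<\infty$ for every $s$. This proves all the regularity assertions in (b).

**The conserved phase.** Let $H_{n,c}(t)=\int_t^\infty(1-\eta_{n,c})$. On $\{x_1>0,\ x_1+x_2>0\}$, define the locally finite sum
$$\Theta(x)=R_{n_0-1}x_2+\sum_nD_n\big(H_{n,2}(x_1)-H_{n,7}(x_1+x_2)\big).$$
Let $\mathcal C=\{x_1>0,\ |x_2|\le x_1/10\}$. Differentiating gives
$$\partial_1\Theta=\sum_n(k_n+k'_n)\quad\text{on }\mathcal C,$$
$$\partial_2\Theta=R_n\quad\text{on }\{0.8\,\varepsilon_n\le x_1+x_2\le7\varepsilon_n\},$$
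$$(\partial_2-\partial_1)\Theta=R_{n-1}\quad\text{on }\{3\varepsilon_n\le x_1\le20\varepsilon_n\}.$$

Let $x\in\mathcal C$. If $k_n(x)>0$, then $1.8\,\varepsilon_n\le x_1+x_2\le5.5\,\varepsilon_n$. If $k'_n(x)>0$, then $4\varepsilon_n\le x_1\le9\varepsilon_n$. Both jumps have length less than $\varepsilon_n/2$. Hence every jump $z$ possible from $x$ satisfies
$$\Theta(x+z)-\Theta(x)=z\cdot\nabla\Theta(x)=1 .$$

In $\mathcal C$ the total jump rate is locally bounded. Between jumps, a solution moves with velocity $(1,0)-\sum_n(k_nz_n+k'_nz'_n)$. By the identities above, this velocity is orthogonal to $\nabla\Theta$. So $e^{2\pi\mathrm i\Theta(X_t)}$ is constant as long as $X$ stays in a compact subset of $\mathcal C$.

**Proof of $(\ast)$.** Start at $(a,y)$ with $0<a\le1$ and $|y|\le a/100$. Then $X_t=(a+t,y)+M_t$, where $M$ is a square-integrable martingale. Let
$$\tau=\inf\{t:|M_t|>(a+t)/100\}.$$
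Before $\tau$, the process is in $\mathcal C$, and its first coordinate lies between $0.99(a+t)$ and $1.01(a+t)$.

We have $\int|z|^2\nu_x(dz)\le\delta x_1^2$, where $\delta=\sum_{n\ge n_0}R_nR_{n-1}^{-2}\varepsilon_n^{-2}$. Hence $\mathbf E|M_{t\wedge\tau}|^2\le C\delta(a+t)^3$. Chebyshev's inequality gives
$$\mathbf P(2^{-i-1}\le a+\tau\le2^{-i})\le C\delta2^{-i}\qquad(i\ge-1).$$
Summing over $i$, we get $\mathbf P(\tau\le1)\le C\delta$. This is at most $\frac13$ for large $n_0$.

Along the segment from $(3\varepsilon_n,0)$ to $(3\varepsilon_n,1/R_n)$, the phase $\Theta$ increases by $1$. Choose points $x_n^\pm$ on this segment with $e^{2\pi\mathrm i\Theta(x_n^\pm)}=\pm1$. Then $(\ast)$ holds with $T=1$ and
$$F^\pm=\{x\in\mathcal C:\ \tfrac12\le x_1\le3,\ e^{2\pi\mathrm i\Theta(x)}=\pm1\}.$$
This proves (b). ∎
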